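\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\N}{\mathcal N}

\begin{document}

\title{\bf Uniform Bounds and Time-Periodic Strong Solutions of the One-dimensional Isentropic Navier-Stokes Equations Driven by Pistons of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous gas with pressure $\rho^\gamma$ and viscosity $\mu\rho^\alpha$, enclosed between two pistons whose motion is prescribed. For constant viscosity and $\gamma=1$, Matsumura and Nishida showed that large periodic driving produces a time-periodic flow away from vacuum. The later extensions to large driving require $\gamma$ to be close to $1$. We remove this restriction. For all $\gamma>1$, $\mu>0$ and $0\le\alpha\le1$, and for piston motions of arbitrary size, every strong solution is global and eventually obeys bounds that do not depend on its initial data, including positive lower and upper bounds on the density. If the motion is periodic, there is a strong solution with the same period. The viscous Saint-Venant system is included. A body force is allowed up to an explicit threshold, which is optimal, and the restriction $\alpha\le1$ cannot be dropped from the global existence result. The proof combines the energy of the effective velocity with two virial identities and a lower bound for the impulse of the stress on each particle.
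\end{abstract}

\section{Introduction}

In Eulerian coordinates, the motion of an isentropic viscous gas between two pistons $y=a(t)$ and $y=b(t)$ is governed by
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+(\rho u)_y=0,\\[1mm]
(\rho u)_t+(\rho u^2+\rho^\gamma)_y=\mu(\rho^\alpha u_y)_y+\rho f(t,y),
\end{array}\right.\qquad t>0,\quad a(t)<y<b(t),
\end{equation}
together with $u(t,a(t))=a'(t)$ and $u(t,b(t))=b'(t)$. Here $\rho>0$ is the density, $u$ is the velocity, $f$ is a given body force, and $\gamma>1$, $\mu>0$, $\alpha\ge0$ are constants. The total mass is normalized to one. The classical model has $\alpha=0$. The choice $\alpha=1$, $\gamma=2$ is the viscous Saint-Venant system, and \eqref{euler} then describes sloshing in a shaken tank or in front of a wave maker.

Without driving, the large-data theory is well developed. For $\alpha=0$ it goes back to Kanel' \cite{Kanel} and to Kazhikhov and Shelukhin \cite{KS}. For $\alpha>0$, strong solutions away from vacuum on the line or on the circle were obtained by Mellet and Vasseur \cite{MV}, Haspot \cite{Haspot}, Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}, and Burtea and Haspot \cite{BH}. These works use the entropy of Bresch and Desjardins \cite{BD}. Forces that are independent of time, or become so in the limit, were treated by Beir\~ao da Veiga \cite{BdV1,BdV2} and by Stra\v skraba and Zlotnik \cite{SZ}. Karafyllis and Krstic \cite{KK} considered pistons under a stabilizing feedback.

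Driving that persists in time is harder, because the pistons may keep feeding energy into the gas. Matsumura and Nishida \cite{MN} studied the isothermal case $\gamma=1$, $\alpha=0$. They obtained uniform bounds and time-periodic solutions for large forces and for the piston problem. Matsumura and Yanagi \cite{MY} proved uniform bounds for large forces when $\gamma>1$ is sufficiently close to $1$, the closeness depending on the data. Yanagi \cite{Y1,Y2} treated the piston problem and periodic solutions in this nearly isothermal regime.

Other results on periodic flows have a different scope. Valli \cite{Valli} assumes small forces. Feireisl, Matu\v s\r u-Ne\v casov\'a, Petzeltov\'a and Stra\v skraba \cite{FMPS} construct weak solutions, possibly with vacuum, in a fixed three-dimensional domain. Abbatiello and Feireisl \cite{AF} allow periodic inflow and outflow, with a pressure law that bounds the density a priori. Tsuge \cite{Tsuge} treats an inviscid gas between fixed walls.

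To our knowledge, the following question has remained open, even for $\alpha=0$. Given $\gamma>1$ and a piston motion of arbitrary size, does the gas stay uniformly bounded and away from vacuum, and does a periodic motion produce a periodic strong solution? We answer both parts in the affirmative.

Let $x\in[0,1]$ be the mass coordinate, $v=1/\rho$ the specific volume, $L=b-a$ the length of the tube, and
\[
X(t,x)=a(t)+\int_0^xv(t,x')\,dx'
\]
the position of the particle $x$. Problem \eqref{euler} takes the Lagrangian form
\begin{equation}\label{lag}
\left\{\begin{array}{l}
v_t-u_x=0,\\[1mm]
u_t+(v^{-\gamma})_x=\mu\Big(\dfrac{u_x}{v^{1+\alpha}}\Big)_x+f(t,X),\\[3mm]
u(t,0)=a'(t),\qquad u(t,1)=b'(t),
\end{array}\right.\qquad t>0,\quad 0<x<1,
\end{equation}
with initial data $(v,u)|_{t=0}=(v_0,u_0)$ satisfying
\begin{equation}\label{data}
\begin{gathered}
v_0\in W^{1,\infty}(0,1),\qquad \inf v_0>0,\qquad \int_0^1v_0\,dx=L(0),\\
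u_0\in H^1(0,1),\qquad u_0(0)=a'(0),\qquad u_0(1)=b'(0).
\end{gathered}
\end{equation}
We make two assumptions on the driving, with constants $K\ge1$, $L_*>0$ and $F_*\ge0$.
\begin{itemize}
\item[(H1)] The functions $a,b$ are of class $C^2$, $f$ is continuous on $[0,\infty)\times\mathbb R$, and
\[
|a'|+|a''|+|b'|+|b''|\le K,\qquad K^{-1}\le L\le K,\qquad |f|+|f_y|\le K.
\]
\item[(H2)] For all $0\le s\le t$,
\[
\int_s^tL\,d\tau\le L_*(t-s)+K,\qquad \int_s^t\sup_y|f(\tau,y)|\,d\tau\le F_*(t-s)+K,
\]
and $F_*L_*^\gamma<\big(\frac{\gamma}{\gamma-1}\big)^\gamma$.
\end{itemize}
The constant $K$ may be arbitrarily large. If $f=0$, then (H2) follows from (H1), with $F_*=0$ and $L_*=K$.

We use the following notation. An integral without limits is taken over $x\in(0,1)$, and $\|\cdot\|$, $\|\cdot\|_\infty$ are the norms of $L^2(0,1)$, $L^\infty(0,1)$. We write $h_\pm=\max\{\pm h,0\}$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\gamma,\alpha,\mu,K,L_*,F_*$, and a subscript indicates a further dependence. We put
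\[
\mathcal W_T=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1).
\]
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{lag} with $u\in\mathcal W_T$, $v\in C([0,T];W^{1,\infty})$, $v>0$ and $\int v=L$. Its size is measured by
\[
\N(t)=\|v(t)\|_{W^{1,\infty}}+\|1/v(t)\|_\infty+\|u(t)\|_{H^1}.
\]

The first theorem gives global existence and an absorbing set.

\begin{Theorem}\label{T1}
Let $\gamma>1$, $\mu>0$, $0\le\alpha\le1$, and assume {\rm(H1)} and {\rm(H2)}. For all data satisfying \eqref{data}, problem \eqref{lag} has a unique global strong solution. There is a constant $C_0$, depending only on $\gamma,\alpha,\mu,K,L_*,F_*$, such that $\N(0)\le R$ implies
\begin{equation}\label{main}
\N(t)\le C_R\quad\text{for } t\ge0,\qquad\qquad \N(t)\le C_0\quad\text{for } t\ge T_R.
\end{equation}
Here $C_R$ and $T_R$ depend only on $R$ and on the same parameters. In particular, $C_0^{-1}\le\rho\le C_0$ for $t\ge T_R$.
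\end{Theorem}

The second theorem concerns periodic driving.

\begin{Theorem}\label{T2}
Let $\gamma>1$, $\mu>0$, $0\le\alpha\le1$. Suppose that $a,b,f$ satisfy {\rm(H1)} and are periodic in $t$ with period $T_p$. Let $\bar L$ and $\bar F$ be the means of $L(t)$ and $\sup_y|f(t,y)|$ over a period. If
\begin{equation}\label{thr}
\bar F\,\bar L^\gamma<\Big(\frac\gamma{\gamma-1}\Big)^\gamma,
\end{equation}
then \eqref{lag} has a strong solution with period $T_p$. In particular, when $f=0$, every periodic $C^2$ motion of the pistons with $a<b$ admits a periodic strong solution away from vacuum.
\end{Theorem}

\begin{Remark}
We make three comments on Theorems \ref{T1} and \ref{T2}.
\begin{itemize}
\item[(1)] No restriction is placed on the amplitude or the frequency of the pistons, or on the size of $\mu$. The constant $C_0$ does depend on $\mu$. We do not assert that the periodic solution is unique or stable.
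\item[(2)] The right side of \eqref{thr} tends to infinity as $\gamma\to1$. Hence any bounded force is admitted when $\gamma$ is close to $1$, which is the regime of \cite{MY}. The required closeness is now explicit and does not involve the viscosity or the initial data.
\item[(3)] A force $k'(t)$ that is constant in space, with $k$ and $k'$ bounded and continuous, can be transferred to the pistons by the change of frame $y\mapsto y-\int_0^tk$. Such a force may therefore be added to $f$ at any size.
\end{itemize}
\end{Remark}

The last theorem shows that the two remaining restrictions are needed.

\begin{Theorem}\label{T3}
Let $\gamma>1$ and $\mu>0$.
\begin{itemize}
\item[{\rm(i)}] Let $\alpha\ge0$, let $a,b$ be constant, and let $f\equiv F>0$ with $FL^\gamma\ge(\frac\gamma{\gamma-1})^\gamma$. Then \eqref{lag} has no periodic strong solution.
\item[{\rm(ii)}] Let $1<\alpha\le\gamma$, $f=0$, $a=0$ and $b(t)=1+3\sin^2(\pi\Omega t/2)$. If $\Omega$ is large enough, the strong solution with $(v_0,u_0)=(1,0)$ has a maximal time $T^*\le1/\Omega$, and $\inf_{t<T^*,\,x}\rho=0$.
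\end{itemize}
\end{Theorem}

\begin{Remark}
The threshold in (i) is the known solvability condition for the stationary problem; see \cite{BdV1,BdV2}. The point of Theorem \ref{T2} is that the same number suffices for all time-dependent forces and piston motions. Part (ii) is a boundary effect: in the same range of exponents, regular solutions on the line do not form vacuum \cite{BH}.
\end{Remark}

We now describe the proof. The power of the pistons can be comparable to the energy of the gas, while the Poincar\'e inequality gives at best a dissipation of the same order, with a factor $\mu$. For large amplitudes one therefore needs a superlinear gain. Its source depends on $\alpha$.
\begin{itemize}
\item For $\alpha=0$, the gain comes from the neighbourhood of a piston. We test the momentum equation with a logarithmic function of the distance to the piston. Up to a time derivative and lower order terms, the dissipation then dominates any prescribed multiple of the kinetic energy (Lemma \ref{L0E}).
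\item For $\alpha>0$, we use the effective velocity $\xi=u+\frac\mu\alpha(\rho^\alpha)_x$. A virial identity bounds the kinetic energy by $\int\rho^\gamma$, again up to a time derivative, while the dissipation of the energy of $\xi$ controls $\|\rho\|_\infty^{\gamma+\alpha}$. The equation of $\xi$ has a damping coefficient that vanishes at vacuum. We show that each particle is nevertheless damped on average before any time at which the Lyapunov functional plus $t$ attains its running maximum. It suffices to estimate the functional at these times (Lemma \ref{LG}).
\item In both cases, vacuum is excluded with the help of a lower bound for the time integral of the stress on each particle (Lemma \ref{LQ}). This is the only place where (H2) enters.
\end{itemize}

Several tools are taken from earlier work. Formula \eqref{rep} is Kazhikhov's representation of the specific volume \cite{KS}. The energy of $\xi$ is the entropy of \cite{Kanel,BD}. Its dissipation was used in \cite{CDNP} to bound time averages of $\|\rho\|_\infty$, and it was combined with the mechanical energy in \cite{KK}. In Lemmas \ref{Lxi} and \ref{Lv} we pass from a weighted sup bound for $u$ to a sup bound for $\xi$, and then to the parabolic equation of $v$. This order of estimates was used on finite time intervals by Haspot \cite{Haspot} and, for the quantum Navier-Stokes equations in Lagrangian coordinates, by Chen and Zhao \cite{CZ}. The choice of times in Lemma \ref{LG} is a form of F. Riesz's rising sun argument.

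Section 2 contains the basic estimates and treats $\alpha=0$. Section 3 treats $0<\alpha\le1$ and completes the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4. Standard auxiliary results are collected in Section 5.

\section{Uniform bounds for constant viscosity}

We start from local solvability, which is proved in the Appendix.

\begin{Proposition}[Local existence]\label{Ploc}
Let $\alpha\ge0$, and assume {\rm(H1)} and \eqref{data} with $\N(0)\le R$. Then \eqref{lag} has a unique strong solution on an interval $[0,t_R]$, where $t_R>0$ depends only on $R,\gamma,\alpha,\mu,K$.
\end{Proposition}

In Sections 2 and 3 we assume (H1), (H2), $0\le\alpha\le1$ and $\N(0)\le R$, and $(v,u)$ is the maximal strong solution, defined on $[0,T^*)$. A function $Y\ge0$ on $[0,T^*)$ is called \emph{ultimately bounded} if
\[
Y\le C_R\ \text{ on }[0,T^*)\qquad\text{and}\qquad Y\le C\ \text{ on }[T_R,T^*)
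\]
for some $T_R$. None of these constants may depend on $T^*$.

We will repeatedly use the following observation. Let $Y_0$ be ultimately bounded and $Y(0)\le C_R$. Suppose that, whenever $Y_0\le A$ on $[t_0,T^*)$, we have
\begin{equation}\label{principle}
Y(t)\le C_A\big(1+e^{-c_A(t-t_0)}Y(t_0)\big),\qquad t_0\le t<T^*.
\end{equation}
Then $Y$ is ultimately bounded. Indeed, apply \eqref{principle} first with $t_0=0$, and then with the time after which $Y_0\le C$. When verifying \eqref{principle}, we let $C$ and $c$ depend on $A$.

\begin{Proposition}[A priori estimates]\label{P0}
If $\alpha=0$, then $\N$ is ultimately bounded.
\end{Proposition}

\subsection{Estimates valid for $0\le\alpha\le1$}

Put
\[
p=v^{-\gamma},\qquad e=\frac{v^{1-\gamma}}{\gamma-1},\qquad d=\mu v^{-1-\alpha},\qquad \sigma=d\,u_x-p,\qquad \kappa=\frac\gamma\mu\rho^{\gamma-\alpha},
\]
and let $m=\frac\mu\alpha\rho^\alpha$ if $\alpha>0$, and $m=\mu\log\rho$ if $\alpha=0$. Then
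\begin{equation}\label{m}
m_t=-\sigma-p,\qquad m_x=-d\,v_x,\qquad p_x=\kappa m_x.
\end{equation}
Since $u_t=\sigma_x+f$, the effective velocity $\xi=u+m_x$ satisfies
\begin{equation}\label{xi}
\xi_t+\kappa\xi=\kappa u+f.
\end{equation}

To obtain homogeneous boundary conditions, define
\[
z=\frac{X-a}L\in[0,1],\qquad w=u-a'-L'z,\qquad \ell=\frac{L'}L,\qquad g=f-a''-L''z.
\]
Then $w=0$ at $x=0,1$. Moreover $z_x=v/L$ and $z_t=w/L$, so that
\begin{equation}\label{w}
v_t=w_x+\ell v,\qquad w_t+\ell w=\sigma_x+g,\qquad \sigma=d\,w_x+\mu\ell\rho^\alpha-p.
\end{equation}
By (H1), $|\ell|+|g|+|u-w|\le C$ and $|g_x|\le Cv$. Since $\int v=L$, at each time there is a point where $v=L$. We set
\[
E=\int\Big(\frac{w^2}2+e\Big),\qquad D=\int d\,w_x^2,\qquad J=\int(x-z)w-\int m.
\]
Because $0\le1-\alpha\le1$, we have $\int v^{1-\alpha}\le C$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{CS}
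\int\rho^\alpha|w_x|\le C\sqrt D.
\end{equation}

The first lemma records the energy inequality and a virial identity.

\begin{Lemma}\label{LE}
For almost every $t\in(0,T^*)$,
\begin{gather}
E'+\tfrac12D\le C(1+E),\label{E}\\
\Big|J'-\int p+\frac1L\int(w^2+pv)\Big|\le C\big(1+\|w\|+\sqrt D\big).\label{J}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{w} and $e_t=-pv_t$,
\[
E'+D=-\mu\ell\int\rho^\alpha w_x-\ell\int(w^2+pv)+\int gw.
\]
As $pv=(\gamma-1)e$, \eqref{E} follows from \eqref{CS}. Next, let $\zeta(x,z)$ be smooth with $\zeta(0,0)=\zeta(1,1)=0$. Multiplying the second equation of \eqref{w} by $\zeta(x,z(t,x))$, we find
\begin{equation}\label{virial}
\frac d{dt}\int\zeta w=\frac1L\int(\partial_z\zeta)(w^2-\sigma v)-\int(\partial_x\zeta)\sigma+\int\zeta(g-\ell w),
\end{equation}
where $\partial_x\zeta$ and $\partial_z\zeta$ are the partial derivatives of $\zeta$. Take $\zeta=x-z$, and use $m_t=-\sigma-p$ and $\sigma v=\mu\rho^\alpha w_x+\mu\ell v^{1-\alpha}-pv$. This gives
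\[
J'=\int p-\frac1L\int(w^2+pv)+\frac\mu L\int\big(\rho^\alpha w_x+\ell v^{1-\alpha}\big)+\int(x-z)(g-\ell w),
\]
and \eqref{J} follows from \eqref{CS}.
\end{proof}

For $s\le t$, define the impulse of the stress on the particle $x$ by
\begin{equation}\label{Q}
Q(s,t;x)=-\int_s^t\sigma(\tau,x)\,d\tau=\int_s^tp(\tau,x)\,d\tau+m(t,x)-m(s,x).
\end{equation}
The next lemma shows that it grows at least linearly in $t-s$.

\begin{Lemma}\label{LQ}
There is $\delta>0$, depending only on $\gamma,L_*,F_*$, such that for $0\le s\le t<T^*$ and $x\in[0,1]$,
\begin{equation}\label{Qlow}
Q(s,t;x)\ge\delta(t-s)-C\Big(1+\|u(s)\|+\|u(t)\|+\int m_+(s)+\int m_-(t)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
As $\delta\downarrow0$, the number $\Lambda=\int_0^1(\delta+F_*x)^{-1/\gamma}dx$ tends to $\frac\gamma{\gamma-1}F_*^{-1/\gamma}\in(0,\infty]$. By (H2), we can fix $\delta$ so that $\Lambda>L_*$.

Let $T=t-s>0$, $Q(x)=Q(s,t;x)$, $A=K+\|u(s)\|+\|u(t)\|$ and $r=m_+(s)+m_-(t)$. Integrating $\sigma_x=u_t-f$ in time and space, we obtain from (H2)
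\begin{equation}\label{Qosc}
|Q(x)-Q(x_0)|\le F_*T|x-x_0|+A,\qquad x,x_0\in[0,1].
\end{equation}
By \eqref{Q}, we also have $0\le\int_s^tp\,d\tau\le Q+r$.

Fix $x_0$. If $Q(x_0)>\delta T-A$, then \eqref{Qlow} holds at $x_0$. Otherwise,
\[
\frac1T\int_s^tp(\tau,x)\,d\tau\le\delta+F_*|x-x_0|+\frac{r(x)}T\qquad\text{for all }x.
\]
Since $v=p^{-1/\gamma}$ is a convex decreasing function of $p$, Jensen's inequality yields
\[
\frac1T\int_s^tv(\tau,x)\,d\tau\ge\big(\delta+F_*|x-x_0|\big)^{-1/\gamma}-\delta^{-1-1/\gamma}\,\frac{r(x)}T.
\]
Integrate in $x$. The integral of the first term on the right is at least $\Lambda$, so (H2) gives
\[
L_*+\frac KT\ge\Lambda-\frac CT\int r.
\]
Hence $T\le C(1+\int r)$. Finally, \eqref{Qosc} and $\int Q\ge-\int r$ imply
\[
Q(x_0)\ge-\int r-F_*T-A\ge\delta T-C\Big(A+\int r\Big).\qedhere
\]
\end{proof}

Once the density is controlled, the higher norms follow.

\begin{Lemma}\label{LH}
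If $E$ and $\|\log v\|_\infty$ are ultimately bounded, then so is $\N$.
\end{Lemma}

\begin{proof}
Suppose that $E+\|\log v\|_\infty\le A$ on $[t_0,T^*)$. Then $c\le\kappa\le C$, and \eqref{E} gives
\[
\int_s^t\|u\|_\infty^2\,d\tau\le C\int_s^t(1+D)\,d\tau\le C(t-s+1),\qquad t_0\le s\le t.
\]
It follows from \eqref{xi} that
\[
\|\xi(t)\|_\infty\le e^{-c(t-t_0)}\|\xi(t_0)\|_\infty+C\int_{t_0}^te^{-c(t-s)}\big(1+\|u(s)\|_\infty\big)ds\le e^{-c(t-t_0)}\|\xi(t_0)\|_\infty+C.
\]
Thus $\|\xi\|_\infty$ is ultimately bounded.

Suppose now that also $\|\xi\|_\infty\le A$ on $[t_0,T^*)$. By \eqref{m}, $|v_x|\le C(1+|w|)$. We write \eqref{w} as
\[
w_t-d\,w_{xx}=d_xw_x+(\mu\ell\rho^\alpha-p)_x-\ell w+g
\]
and multiply by $-w_{xx}$. Since $\|w\|\le C$,
\[
\frac d{dt}\|w_x\|^2+c\|w_{xx}\|^2\le C\int(1+w^2)(1+w_x^2)\le C\big(1+\|w_x\|_\infty^2\big).
\]
For every $\eta>0$ we have $\|w_x\|_\infty^2\le\eta\|w_{xx}\|^2+C_\eta\|w\|^2$. Also $\|w_x\|\le\|w_{xx}\|$, because $\int w_x=0$. Therefore $\frac d{dt}\|w_x\|^2+c\|w_x\|^2\le C$. So $\|w_x\|$ is ultimately bounded, and with it $\|u\|_{H^1}$ and $\|v_x\|_\infty$.
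\end{proof}

\subsection{A priori estimates for $\alpha=0$}

The key step is the bound on the energy.

\begin{Lemma}\label{L0E}
Let $\alpha=0$. Then for $0\le s\le t<T^*$,
\begin{equation}\label{0E}
E(t)\le C\big(1+e^{-c(t-s)}E(s)\big),\qquad \int_s^t\!\!\int p\,d\tau\le C\big(1+E(s)+t-s\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $N>0$ be a constant to be chosen, and let $\varepsilon=(e^N-1)^{-1}$. The function
\[
\phi(z)=\log(1+z/\varepsilon)-Nz
\]
vanishes at $z=0$ and $z=1$, and $\phi'=(z+\varepsilon)^{-1}-N$. Put $I=\int\phi(z)w$. Since $w(t,0)=0$,
\[
w(t,x)^2\le\int_0^xv\,dx'\int_0^x\frac{w_x^2}v\,dx'\le\frac{Lz}\mu D,
\qquad\text{and hence}\qquad \frac1L\int\frac{w^2}{z+\varepsilon}\le\frac D\mu.
\]
The last constant does not depend on $N$. From \eqref{virial} with $\zeta=\phi(z)$, and from \eqref{CS}, we deduce
\begin{equation}\label{I}
I'+\frac NK\|w\|^2\le\frac D\mu+C_N\Big(1+\int e+\|w\|+\sqrt D\Big).
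\end{equation}

Set $G_0=E+\frac\mu4I-J$. By \eqref{E}, \eqref{J} and \eqref{I},
\[
G_0'+\frac D4+\frac{\mu N}{4K}\|w\|^2+\int p\le C_1\|w\|^2+C_N\Big(1+\int e+\|w\|+\sqrt D\Big),
\]
where $C_1$ is independent of $N$. Fix $N$ by $\mu N/(4K)=C_1+2$. For every $\eta>0$ we have $e\le\eta p+C_\eta$, so Young's inequality gives
\begin{equation}\label{G0}
G_0'+E+\frac12\int p\le C.
\end{equation}
Moreover, $m_+\le\eta e+C_\eta$ and $m_-\le\mu v$. Consequently
\[
|G_0-E|\le C\|w\|+\int|m|\le\tfrac12E+C.
\]
Thus \eqref{G0} implies $G_0'+\frac23G_0\le C$, which proves the first estimate in \eqref{0E}. The second follows by integrating \eqref{G0}.
\end{proof}

We can now bound the specific volume from both sides.

\begin{Lemma}\label{L0v}
Let $\alpha=0$. Then $\|\log v\|_\infty$ is ultimately bounded.
\end{Lemma}

\begin{proof}
By Lemma \ref{L0E}, $E$ is ultimately bounded. Suppose that $E\le A$ on $[t_0,T^*)$. Then $\|u\|+\int|m|\le C$ on this interval. Since $(v^\gamma)_t=\frac\gamma\mu(\sigma v^\gamma+1)$,
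\begin{equation}\label{rep}
v^\gamma(t,x)=v^\gamma(t_0,x)\,e^{-\frac\gamma\mu Q(t_0,t;x)}+\frac\gamma\mu\int_{t_0}^te^{-\frac\gamma\mu Q(s,t;x)}\,ds.
\end{equation}
Lemma \ref{LQ} gives $Q(s,t;x)\ge\delta(t-s)-C$ for $t_0\le s\le t$. Hence \eqref{principle} holds for $Y=\|v\|_\infty^\gamma$.

For $t_0\le s\le t\le s+1$, we have $\int Q\le C$ by \eqref{Q} and \eqref{0E}. Then \eqref{Qosc} shows that $Q(s,t;x)\le C$ for all $x$. The first term of \eqref{rep} now gives $v(t,x)\ge c\,v(t_0,x)$ for $t\le t_0+1$, and the second gives $v(t,x)\ge c$ for $t\ge t_0+1$. So $\|1/v\|_\infty$ is ultimately bounded as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P0}]
Combine Lemmas \ref{L0E}, \ref{L0v} and \ref{LH}.
\end{proof}

\section{Uniform bounds for degenerate viscosity}

When $\alpha>0$, formula \eqref{rep} is lost, and so is the pointwise bound on $w$ that led to \eqref{I}. We use the effective velocity in their place.

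\begin{Proposition}[A priori estimates]\label{P1}
If $0<\alpha\le1$, then $\N$ is ultimately bounded.
\end{Proposition}

\subsection{A priori estimates for $0<\alpha\le1$}

In this subsection $m=\frac\mu\alpha\rho^\alpha>0$. We write
\[
\omega=w+m_x,\qquad B=\int\Big(\frac{\omega^2}2+e\Big),\qquad Z=1+E+D+\|\rho\|_\infty^{\gamma+\alpha}.
\]
Note that $|\omega-\xi|\le C$. We first construct a Lyapunov functional.

\begin{Lemma}\label{LLy}
There are constants $N$ and $N_0$ such that $G=E+B+NJ+N_0$ satisfies
\begin{gather}
c\big(1+E+\|\xi\|^2\big)\le G\le C\big(1+E+\|\xi\|^2\big),\qquad \|\rho\|_\infty^\alpha\le C\sqrt G,\label{Geq}\\
G'+cZ\le C.\label{G}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{m} and \eqref{w}, $\omega_t=-p_x-\ell w+g$. With $D_1=\int p_xm_x$, it follows that
\[
B'+D_1=\int(g-\ell w)w+\int gm_x-\ell\int wm_x-\ell\int pv.
\]
Integrating by parts, and using $\int|g_x|\le C$ and \eqref{CS}, we find
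\[
\Big|\int gm_x\Big|\le C\|\rho\|_\infty^\alpha,\qquad \Big|\int wm_x\Big|=\Big|\int mw_x\Big|\le C\sqrt D.
\]
Furthermore, $D_1$ is a positive multiple of $\|(\rho^{(\gamma+\alpha)/2})_x\|^2$, and $\rho=1/L$ at some point. Therefore
\begin{equation}\label{D1}
\|\rho\|_\infty^{\gamma+\alpha}\le C(1+D_1).
\end{equation}
We add the inequality for $B$, \eqref{E}, and $N$ times the upper bound for $J'$ in \eqref{J}. Since $\alpha<\gamma$, the result is
\[
G'+\frac D2+D_1+\frac NK\|w\|^2\le C_1\|w\|^2+C_N\big(1+\|\rho\|_\infty^\gamma+\|w\|+\sqrt D\big),
\]
with $C_1$ independent of $N$. Fix $N=K(C_1+1)$. As $\alpha>0$, \eqref{D1} and Young's inequality allow us to absorb $\|\rho\|_\infty^\gamma$. This proves \eqref{G}.

Finally, $\|m\|_\infty\le C+\|m_x\|\le C(1+\sqrt{E+B})$, so that $|J|\le C(1+\sqrt{E+B})$. Hence \eqref{Geq} holds when $N_0$ is large enough.
\end{proof}

The quantity $Z$ does not control $\|\xi\|$, so \eqref{G} alone only shows that $G$ grows at most linearly. The next lemma supplies the missing damping.

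\begin{Lemma}\label{Ldamp}
Let $0\le s\le t<T^*$ and $A\ge1$. If $\int_s^tZ\,d\tau\le A(t-s+1)$, then
\begin{equation}\label{damp}
\int_s^t\kappa(\tau,x)\,d\tau\ge c_A(t-s)-C_A\qquad\text{for all }x\in[0,1].
\end{equation}
\end{Lemma}

\begin{proof}
Let $T=t-s$. Since $\kappa\ge0$, it suffices to consider $T\ge T_A$, where $T_A\ge1$ will be chosen. Then $\int_s^tZ\,d\tau\le2AT$. So there are times $s'\in[s,s+T/4]$ and $t'\in[t-T/4,t]$ at which $Z\le8A$. At these two times, $\|u\|+\|m\|_\infty\le C_A$. By \eqref{Q} and Lemma \ref{LQ},
\[
\int_s^tp(\tau,x)\,d\tau\ge Q(s',t';x)-m(t',x)\ge\frac{\delta T}2-C_A\ge\frac{\delta T}4,
\]
provided $T_A$ is large enough. On the other hand,
\[
\Big(\int_s^tp\,d\tau\Big)^2\le\int_s^t\rho^{\gamma-\alpha}d\tau\int_s^t\rho^{\gamma+\alpha}d\tau\le\frac{2\mu AT}\gamma\int_s^t\kappa\,d\tau.
\]
The two inequalities give $\int_s^t\kappa\,d\tau\ge c_AT$.
\end{proof}

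\begin{Lemma}\label{LG}
The function $G$ is ultimately bounded.
\end{Lemma}

\begin{proof}
Fix $t<T^*$, and let $t_*$ be a point at which $G(s)+s$ attains its maximum over $[0,t]$. Then
\begin{equation}\label{record}
G(t)+t-t_*\le G(t_*).
\end{equation}
For $s\le t_*$ we have $G(s)-G(t_*)\le t_*-s$. Hence \eqref{G} gives
\begin{equation}\label{back}
\int_s^{t_*}Z\,d\tau\le C(t_*-s),\qquad 0\le s\le t_*,
\end{equation}
with a constant that does not depend on the data. By Lemma \ref{Ldamp},
\[
k(s,x):=\exp\Big(-\int_s^{t_*}\kappa(\tau,x)\,d\tau\Big)\le Ce^{-2c_1(t_*-s)}
\]
for some $c_1>0$, which is also independent of the data.

Solving \eqref{xi}, we obtain
\[
\xi(t_*)=k(0)\xi(0)+\int_0^{t_*}k\,(\kappa u+f)\,ds.
\]
Since $\int_0^{t_*}k\kappa\,ds\le1$, we have $\big(\int_0^{t_*}k\kappa u\,ds\big)^2\le\int_0^{t_*}k\kappa u^2\,ds$. Integrate in $x$ and use $\kappa\le CZ$. This yields
\begin{equation}\label{xiL2}
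\|\xi(t_*)\|^2\le C+Ce^{-c_1t_*}G(0)+C\int_0^{t_*}e^{-2c_1(t_*-s)}Z(s)\big(1+E(s)\big)\,ds.
\end{equation}

We estimate $E(s)$ by \eqref{E} and Gronwall's inequality. If $s\le1$, then $1+E(s)\le CG(0)$. If $1\le s\le t_*$, then by \eqref{back},
\[
1+E(s)\le C\int_{s-1}^s(1+E)\,d\tau\le C(t_*-s+1).
\]
In both cases,
\begin{equation}\label{Es}
e^{-c_1(t_*-s)}\big(1+E(s)\big)\le C+Ce^{-c_1t_*}G(0).
\end{equation}
An integration by parts and \eqref{back} show that $\int_0^{t_*}e^{-c_1(t_*-s)}Z(s)\,ds\le C$. We insert these bounds in \eqref{xiL2}, and use \eqref{Es} once more with $s=t_*$. By \eqref{Geq},
\[
G(t_*)\le C+Ce^{-c_1t_*}G(0).
\]

Since $G(0)\le C_R$, \eqref{record} now gives $G(t)\le C_R$ and $t_*\ge t-C_R$. Therefore $e^{-c_1t_*}G(0)\le1$ once $t\ge T_R$, for a suitable $T_R$. For such $t$ we conclude that $G(t)\le G(t_*)\le C$.
\end{proof}

By \eqref{Geq}, Lemma \ref{LG} contains the upper bound for the density. For the lower bound, we first estimate the effective velocity in $L^\infty$.

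\begin{Lemma}\label{Lxi}
The function $\|\xi\|_\infty$ is ultimately bounded.
\end{Lemma}

\begin{proof}
Suppose that $G\le A$ on $[t_0,T^*)$. Then $\rho\le C$ and $\|\omega\|\le C$ there. By \eqref{G} and Lemma \ref{Ldamp}, \eqref{damp} holds for all $t_0\le s\le t$. Let
\[
q=\max\Big\{2,\frac1{\gamma-\alpha}\Big\}.
\]
Since $\gamma>1$, we have $(1-\alpha)q\le2$. We also have $\gamma-\alpha\ge1/(q+1)$. Consequently
\begin{equation}\label{qq}
\int v^{(1-\alpha)q/2}\le C,\qquad \kappa\le C\rho^{1/(q+1)}.
\end{equation}
Define
\[
M=\int|w|^q,\qquad D_q=\int\rho^{1+\alpha}|w|^{q-2}w_x^2,\qquad H=\int\rho^{1-\alpha}|w|^{q+2},\qquad W=1+\|\xi\|_\infty^q.
\]

\emph{Step 1. Weighted bounds for $w$.} We have $w=\omega-m_x$ and $\rho^{1-\alpha}m_x=\mu\rho_x$. An integration by parts gives
\[
H=\int\rho^{1-\alpha}|w|^qw\,\omega+\mu(q+1)\int\rho|w|^qw_x.
\]
By the Cauchy-Schwarz inequality, $\int\rho|w|^q|w_x|\le\sqrt{HD_q}$. Also $\int|\omega|^{q+2}\le\|\omega\|_\infty^q\|\omega\|^2\le CW$. Young's inequality therefore yields
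\begin{equation}\label{H}
H\le C(W+D_q).
\end{equation}
Since $w(t,0)=0$ and $\mu|\rho_x|\le\rho^{1-\alpha}(|\omega|+|w|)$, the same estimates give
\[
\big\|\rho|w|^{q+1}\big\|_\infty\le\int|\rho_x||w|^{q+1}+(q+1)\int\rho|w|^q|w_x|\le C(W+D_q).
\]
By \eqref{qq}, $\|\kappa u\|_\infty^{q+1}\le C(W+D_q)$. Hence, for every $\eta>0$,
\begin{equation}\label{ku}
\|\kappa u\|_\infty^q\le\eta(W+D_q)+C_\eta.
\end{equation}

\emph{Step 2. The moment $M$.} Multiply the second equation of \eqref{w} by $|w|^{q-2}w$. Since $|\mu\ell\rho^\alpha-p|\le C\rho^\alpha$, we obtain
\[
M'+2c_1D_q\le C(1+M)+C\int v^{1-\alpha}|w|^{q-2}\le C(1+M)
\]
for some $c_1>0$. The last step uses Young's inequality and \eqref{qq}. For the same reasons,
\[
M\le\eta H+C_\eta\int v^{(1-\alpha)q/2}\le\eta H+C_\eta.
\]
Taking $\eta$ small and using \eqref{H} and $W\ge1$, we arrive at
\begin{equation}\label{M}
M'+M+c_1D_q\le C_1W.
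\end{equation}

\emph{Step 3. Closing the estimate.} By \eqref{xi}, \eqref{damp} and H\"older's inequality in time, there are constants $c_2,C_2>0$ such that
\[
W(t)\le V(t):=C_2e^{-c_2(t-t_0)}W(t_0)+C_2\int_{t_0}^te^{-c_2(t-s)}\big(1+\|\kappa u(s)\|_\infty^q\big)\,ds.
\]
By \eqref{ku}, $V'+c_2V\le\eta(V+D_q)+C_\eta$ for every $\eta>0$. Put $N_1=2(C_1+1)/c_2$, and choose $\eta\le\min\{c_2/2,\,c_1/N_1\}$. Together with \eqref{M}, this gives
\[
(M+N_1V)'+M+V\le C.
\]
Thus \eqref{principle} holds for $Y=M+W$.
\end{proof}

\begin{Lemma}\label{Lv}
The function $\|\log v\|_\infty$ is ultimately bounded.
\end{Lemma}

\begin{proof}
Suppose that $G+\|\xi\|_\infty\le A$ on $[t_0,T^*)$, so that $|\omega|\le C$. By \eqref{m} and \eqref{w}, $v$ solves the parabolic equation
\begin{equation}\label{par}
v_t=(d\,v_x+\omega)_x+\ell v,
\end{equation}
and its flux $d\,v_x+\omega=w$ vanishes at $x=0,1$. Let $\Theta=\int|v_x|/v$. Since $v=L$ at some point and $\int v^\alpha\le C$,
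\begin{equation}\label{Theta}
\|\log v\|_\infty\le C+\Theta,\qquad \Theta^2\le C\int v^{-2-\alpha}v_x^2.
\end{equation}

Put $S=\int v\log v$. Then $S\ge-1$ and $|S|\le C(1+\Theta)$. Testing \eqref{par} with $1+\log v$, we get
\[
S'=-\mu\int v^{-2-\alpha}v_x^2-\int\omega\frac{v_x}v+\ell(S+L)\le-c\Theta^2+C.
\]
Testing \eqref{par} with $2v$ and using $\alpha\le1$, we get
\[
\frac d{dt}\|v\|^2=-2\int d\,v_x^2-2\int\omega v_x+2\ell\|v\|^2\le C\int v^{1+\alpha}+C\|v\|^2\le C\big(1+\|v\|^2\big).
\]
So the function $Y=1+S+\log(1+\|v\|^2)$ satisfies $Y'+c\Theta^2\le C$. By \eqref{Theta}, $Y\le C(1+\Theta)$, and hence $Y'+Y\le C$.

It follows that $Y$ is ultimately bounded, and so is $\|v\|$. Finally,
\[
\Theta=\frac1\mu\int v^\alpha|m_x|\le C\big(1+\|v\|\big)\sqrt G,
\]
and the lemma follows from \eqref{Theta} and Lemma \ref{LG}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Combine Lemmas \ref{LG}, \ref{Lv} and \ref{LH}.
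\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Propositions \ref{P0} and \ref{P1}, $\N\le C_R$ on $[0,T^*)$. Proposition \ref{Ploc} then extends the solution from any time $t<T^*$ by a fixed length of time. Hence $T^*=\infty$. The estimates \eqref{main} say precisely that $\N$ is ultimately bounded. \qed

\section{Time-periodic solutions}

\subsection{Proof of Theorem \ref{T2}}

We use the Leray-Schauder degree, with $n=m_x$ as the only unknown. The proof has four steps.

\medskip\noindent{\bf Step 1. A family of problems.} For $\lambda\in[0,1]$, consider \eqref{lag} with the data
\[
a_\lambda=\lambda a,\qquad b_\lambda=\lambda b+(1-\lambda)\bar L,\qquad f_\lambda=\lambda f.
\]
The length $L_\lambda=b_\lambda-a_\lambda$ has mean $\bar L$. After enlarging $K$, these data satisfy (H1) and (H2) with $L_*=\bar L$ and $F_*=\bar F$, uniformly in $\lambda$. By Theorem \ref{T1}, there is $C_0\ge K$ such that every $T_p$-periodic strong solution of any of these problems satisfies
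\begin{equation}\label{apriori}
C_0^{-1}\le v\le C_0,\qquad |m_x|\le\mu C_0^3.
\end{equation}

\medskip\noindent{\bf Step 2. A compact map.} Let $\mathcal X$ be the Banach space of continuous functions on $\mathbb R\times[0,1]$ that are $T_p$-periodic in $t$. Choose $\mathcal V\in C^1(\mathbb R)$ whose derivative lies between two negative constants, and such that $\mathcal V(m(v))=v$ for $(2C_0)^{-1}\le v\le2C_0$. Given $(\lambda,n)\in[0,1]\times\mathcal X$, there is a unique continuous periodic function $\beta(t)$ for which
\[
v(t,x)=\mathcal V\Big(\beta(t)+\int_0^xn(t,x')\,dx'\Big)\qquad\text{satisfies}\qquad\int v=L_\lambda(t).
\]
Both $v$ and $v_x$ depend continuously on $(\lambda,n)$ in the sup norm. Hence the set
\[
\mathcal O=\big\{(\lambda,n):\ \sup|n|<2\mu C_0^3,\quad (2C_0)^{-1}<v<2C_0\big\}
\]
is bounded and relatively open in $[0,1]\times\mathcal X$. On $\overline{\mathcal O}$ we have $m(v)_x=n$.

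Let $(\lambda,n)\in\overline{\mathcal O}$ and $\theta\in[0,1]$. Form $p,d,\kappa$ from this $v$, and put $X=a_\lambda+\int_0^xv\,dx'$. By Lemma \ref{Llin}, there is a unique periodic solution $u$ of
\begin{equation}\label{ulin}
u_t-(d\,u_x)_x=-\theta p_x+\lambda f(t,X),\qquad u(t,0)=a_\lambda',\quad u(t,1)=b_\lambda'.
\end{equation}
Since $\kappa$ has a positive lower bound, there is also a unique periodic solution $\xi$ of
\begin{equation}\label{xilin}
\xi_t+\kappa\xi=\kappa u+\lambda f(t,X),
\end{equation}
namely $\xi(t)=\int_{-\infty}^t\exp(-\int_s^t\kappa\,d\tau)(\kappa u+\lambda f)\,ds$. We define $\mathcal K_\theta(\lambda,n)=\xi-u$.

The functions $u$ form a bounded set in $\mathcal W_{T_p}$, which embeds compactly into $C([0,T_p]\times[0,1])$. The functions $\kappa$ and $f(t,X)$ are uniformly Lipschitz in $x$. Thus the functions $\xi$ are uniformly bounded, Lipschitz in $t$ and $\frac12$-H\"older in $x$. It follows that the range of $\mathcal K$ is relatively compact in $\mathcal X$. This compactness, together with uniqueness for \eqref{ulin} and \eqref{xilin}, shows that $\mathcal K$ is continuous in $(\theta,\lambda,n)$.

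\medskip\noindent{\bf Step 3. The fixed points.} Suppose that $n=\mathcal K_\theta(\lambda,n)$. Subtracting \eqref{ulin} from \eqref{xilin} and using $p_x=\kappa n$, we find
\[
n_t=-\big(d\,u_x+(1-\theta)p\big)_x.
\]
In particular $n\in H^1(0,T_p;L^2)$, and $\beta\in H^1(0,T_p)$ by the implicit function theorem. Hence $m_t=-d\,u_x-(1-\theta)p+h(t)$ for some function $h$. Equivalently,
\[
v_t=u_x+\frac{(1-\theta)p-h}d.
\]
Since $\int v_t=L_\lambda'=\int u_x$, we have $h=(1-\theta)\hat p$, where $\hat p=\int pd^{-1}\big/\int d^{-1}$. Therefore
\begin{equation}\label{vfix}
v_t=u_x+(1-\theta)\frac{p-\hat p}d,\qquad \int\frac{p-\hat p}d=0.
\end{equation}

If $\theta=1$, then $(v,u)$ is a periodic strong solution of \eqref{lag} with the data $a_\lambda,b_\lambda,f_\lambda$. By \eqref{apriori}, $(\lambda,n)\in\mathcal O$.

If $\lambda=0$, then \eqref{ulin} and \eqref{vfix} give
\[
\frac d{dt}\int\Big(\frac{u^2}2+\theta e\Big)=-\int d\,u_x^2-\theta(1-\theta)\int\frac{(p-\hat p)^2}d.
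\]
Periodicity forces $u=0$. Then $\xi=0$ by \eqref{xilin}, and so $n=0$. Note that $(0,0)\in\mathcal O$, since the corresponding specific volume is $\bar L$.

\medskip\noindent{\bf Step 4. The degree.} Let $\mathcal O_\lambda=\{n:(\lambda,n)\in\mathcal O\}$. By Step 3, we may apply Lemma \ref{Ldeg} first in $\lambda$ with $\theta=1$, and then in $\theta$ with $\lambda=0$. As $\mathcal K_0(0,\cdot)=0$, we obtain
\[
\deg\big(\mathrm{Id}-\mathcal K_1(1,\cdot),\mathcal O_1,0\big)=\deg\big(\mathrm{Id}-\mathcal K_1(0,\cdot),\mathcal O_0,0\big)=\deg(\mathrm{Id},\mathcal O_0,0)=1.
\]
So $\mathcal K_1(1,\cdot)$ has a fixed point. By Step 3, it gives the required periodic solution. \qed

\subsection{Proof of Theorem \ref{T3}}

(i) A strong solution satisfies
\[
\frac d{dt}\int\Big(\frac{u^2}2+e-FX\Big)=-\int d\,u_x^2.
\]
If it is periodic, then $u=0$, and so $p=p_0+Fx$ with $p_0>0$. This leads to the contradiction
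\[
L=\int_0^1(p_0+Fx)^{-1/\gamma}dx<\frac\gamma{\gamma-1}F^{-1/\gamma}\le L.
\]

(ii) The identities \eqref{m} and \eqref{xi} hold for every $\alpha>0$. In this proof, $C,C_1,C_2,C_3$ depend only on $\gamma,\alpha,\mu$. We take $\Omega\ge1$ and consider times $t\le1/\Omega$ with $t<T^*$. For these times, $0\le b'\le C\Omega$.

\emph{Upper bound for the density.} The function $\Psi=\int_0^t\sigma\,d\tau$ satisfies $\Psi_x=u$. Hence
\[
\Psi_t=d\,\Psi_{xx}-p,\qquad \Psi|_{t=0}=0,\qquad \Psi_x(t,0)=0,\qquad \Psi_x(t,1)\ge0.
\]
Let $\psi=(-\Psi-\int_0^t\|p\|_\infty\,d\tau)_+$. Then
\[
\frac12\frac d{dt}\|\psi\|^2\le-\int d\,\psi_x^2-\int d_x\psi\psi_x.
\]
The functions $1/d$ and $d_x$ are bounded on compact subintervals of $[0,T^*)$, so Gronwall's inequality gives $\psi=0$. By \eqref{m},
\[
\frac\mu\alpha\|\rho(t)\|_\infty^\alpha\le\frac\mu\alpha+\int_0^t\|\rho\|_\infty^\gamma\,d\tau.
\]
Thus $\rho\le2$ on the time interval considered, provided $\Omega\ge C$. Since $\alpha\le\gamma$, we also have $\kappa\le C$.

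\emph{Bound for the effective velocity.} We have $u_t=(d\,u_x)_x-\kappa(\xi-u)$ and $\xi(0)=0$. The maximum principle and \eqref{xi} give
\[
\|u(t)\|_\infty\le C\Omega+C\int_0^t\big(\|u\|_\infty+\|\xi\|_\infty\big)d\tau,\qquad \|\xi(t)\|_\infty\le C\int_0^t\|u\|_\infty\,d\tau.
\]
As $t\le1/\Omega\le1$, it follows that $\|u\|_\infty\le C\Omega$ and $\|\xi\|_\infty\le C_1$.

\emph{A barrier.} The functions $u$ and $\xi$ are continuous. So the position $X$ is a classical solution of
\[
X_t=\xi+\mu X_x^{-1-\alpha}X_{xx}.
\]
Let $\chi(x)=1-(1-x)^{1-1/\alpha}$. Since $\alpha>1$, this function is continuous on $[0,1]$ with values in $[0,1]$. Moreover $\chi'(x)\to\infty$ as $x\to1$, and $\mu(\chi')^{-1-\alpha}\chi''$ equals a constant $C_2$.

Put $C_3=C_1+C_2+1$, and consider the maximum of $X-\chi-C_3t$ over $[0,t_1]\times[0,1]$, where $t_1\le1/\Omega$ and $t_1<T^*$. It is not attained at $x=1$, because the function decreases in $x$ near that point. If it were attained at some $t>0$ and $0<x<1$, we would have $X_x=\chi'$ and $X_{xx}\le\chi''$ there. This would give $C_3\le X_t\le C_1+C_2$, which is false. So the maximum is attained where $t=0$ or $x=0$, and it is at most $1$. Evaluating at $x=1$, we obtain
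\[
b(t_1)\le2+C_3t_1.
\]
But $b(1/\Omega)=4$. Hence $T^*\le1/\Omega$ when $\Omega>C_3$.

Finally, suppose that $v$ were bounded on $[0,T^*)$. The bounds on $\rho$, $u$ and $\xi$ would then control $v_x$, and Lemma \ref{Llin} would control $\|u\|_{H^1}$. By Proposition \ref{Ploc}, the solution would extend beyond $T^*$. Therefore $\inf\rho=0$. \qed

\section{Appendix}

\subsection{Two standard lemmas}

\begin{Lemma}\label{Llin}
Let $\Lambda^{-1}\le d\le\Lambda$ and $|d_x|\le\Lambda$, let $h\in L^2((0,T)\times(0,1))$, and let $a,b\in C^2[0,T]$. Consider
\[
u_t-(d\,u_x)_x=h,\qquad u(t,0)=a'(t),\qquad u(t,1)=b'(t).
\]
\begin{itemize}
\item[{\rm(i)}] For each $u_0\in H^1$ with matching boundary values, there is a unique solution $u\in\mathcal W_T$ with $u(0)=u_0$. It satisfies
\[
\|u\|_{\mathcal W_T}+\sup_t\|u\|_{H^1}\le C\big(\|u_0\|_{H^1}+\|h\|_{L^2}+\|(a',b')\|_{C^1}\big),
\]
where $C$ depends only on $\Lambda$ and on an upper bound for $T$.
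\item[{\rm(ii)}] If $d,h,a,b$ are $T$-periodic, there is a unique $T$-periodic solution in $\mathcal W_T$. It obeys the same estimate without the term $\|u_0\|_{H^1}$, with $C=C(\Lambda,T)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Subtract $(1-x)a'+xb'$ to obtain zero boundary values. Part (i) follows from the Galerkin method in the sine basis, on testing with $u$ and with $-u_{xx}$.

For (ii), testing with $u$ shows that the period map is an affine contraction of $L^2$. Its fixed point gives the unique periodic weak solution, which is bounded in $L^2(0,T;H^1)$ in terms of the data. Now apply (i) over one period, starting from a time at which $\|u\|_{H^1}^2$ does not exceed its mean.
\end{proof}

\begin{Lemma}[Leray and Schauder \cite{LS}]\label{Ldeg}
Let $\mathcal X$ be a Banach space, and let $\mathcal O\subset[0,1]\times\mathcal X$ be bounded and relatively open. Let $\mathcal K:\overline{\mathcal O}\to\mathcal X$ be continuous with relatively compact range. Suppose that $n\ne\mathcal K(\lambda,n)$ on $\overline{\mathcal O}\setminus\mathcal O$. Then $\deg(\mathrm{Id}-\mathcal K(\lambda,\cdot),\mathcal O_\lambda,0)$ does not depend on $\lambda$. If it is nonzero, then $\mathcal K(\lambda,\cdot)$ has a fixed point in $\mathcal O_\lambda$ for every $\lambda$.
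\end{Lemma}

\subsection{Proof of Proposition \ref{Ploc}}

Let $T\le1$, and let $\mathcal B$ be the set of all $\tilde u\in\mathcal W_T$ with $\|\tilde u\|_{\mathcal W_T}\le r$ that take the prescribed initial and boundary values. For $\tilde u\in\mathcal B$, put $v=v_0+\int_0^t\tilde u_x\,d\tau$. Then $\|v-v_0\|_{H^1}\le r\sqrt T$, so $v\ge1/(2R)$ if $T$ is small. By Lemma \ref{Llin}, we can solve
\[
u_t-\big(d(v_0)u_x\big)_x=\big((d(v)-d(v_0))\tilde u_x\big)_x-p(v)_x+f(t,X)
\]
with the prescribed initial and boundary values.

The space $H^1(0,1)$ is an algebra. Hence the right side has norm at most $C_{R,r}\sqrt T$ in $L^2((0,T)\times(0,1))$, and it is Lipschitz in $\tilde u\in\mathcal B$ with constant $C_{R,r}\sqrt T$. Choose $r$ large in terms of $R$, and then $T$ small. The map $\tilde u\mapsto u$ is then a contraction of $\mathcal B$.

Its fixed point solves \eqref{lag}, with $v\in C([0,T];H^1)$ and $\int v=L$. The same Lipschitz estimate gives uniqueness. Since $u$ is continuous and $\xi(0)\in L^\infty$, equation \eqref{xi} shows that $\xi\in C([0,T];L^\infty)$. Therefore $v\in C([0,T];W^{1,\infty})$. \qed

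\end{document}
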